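\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\opt}{\mathrm{opt}}
\newcommand{\solM}{\mathrm{sol}(M)}
\newcommand{\tsp}{\mathrm{TSP}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Euclidean Capacitated Vehicle Routing in Random Setting:\\ A Short Proof of the Ratio $1.55$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
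\maketitle

\begin{abstract}
We consider unit-demand capacitated vehicle routing on $n$ uniform random terminals in a square, with an arbitrary capacity and an arbitrary fixed depot. Nie and Zhou [ESA 2024] showed that a sweep algorithm has approximation ratio at most $1.55$ asymptotically almost surely. Their analysis rests on two inequalities that are verified by computer at about $2.8$ million positions of the depot.

We give a short proof of their theorem that needs no computer. In the lower bound on the optimum, we allow any $1$-Lipschitz function in place of the truncated distance to the depot. For a suitable function, all the relevant areas are bounded by quadratic polynomials, and the verification can be done by hand.
\end{abstract}

\section{Introduction}

An instance of the \emph{unit-demand Euclidean capacitated vehicle routing problem (CVRP)} consists of a set $V$ of $n$ \emph{terminals} in the plane, a \emph{depot} $O$, and an integer \emph{capacity} $k$. A solution is a collection of closed tours through $O$, each serving at most $k$ terminals, that together serve all of $V$. Its cost, which is to be minimized, is its total length.

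In the \emph{random setting}, the terminals are drawn independently and uniformly from $Q:=[0,1]^2$. A statement holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as $n\to\infty$. This model goes back to Haimovich and Rinnooy Kan~\cite{HR85}, who introduced the \emph{iterated tour partitioning (ITP)} algorithm. The ratio of ITP in this model was bounded by $1.995$ by Bompadre, Dror, and Orlin~\cite{BDO07}, and by $1.915$ by Mathieu and Zhou~\cite{MZ22}. Nie and Zhou~\cite{NZ24} then proved the ratio $1.55$ for an algorithm based on the sweep heuristic. The subject of this paper is a simpler proof of that result.

\subsection{Our Results}

\paragraph{Algorithm.}
Algorithm~\ref{alg:main} is the algorithm of Nie and Zhou. We write $\solM$ for the cost of its output, and $\opt$ for the optimal cost.

\begin{algorithm}[h]
\caption{The sweep algorithm of~\cite{NZ24}, with a constant integer parameter $M\ge1$.}
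\label{alg:main}
List the terminals by increasing polar angle in $[0,2\pi)$ around $O$\;
Cut the list into $N=\lceil n/(Mk)\rceil$ blocks $V_1,\dots,V_N$, all but the last of size exactly $Mk$\;
Solve each instance $(V_i,O,k)$ within a factor $1+1/M$, using Lemma~\ref{lem:arora}\;
Output all the tours found\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Fix a depot $O\in\mathbb{R}^2$ and an integer $M\ge10^4$. Let $V$ consist of $n$ independent uniform points in $[0,1]^2$, and let the capacity $k=k(n)$ be any integer in $\{1,\dots,n\}$. Then Algorithm~\ref{alg:main} runs in polynomial time, and $\solM\le1.55\cdot\opt$ asymptotically almost surely.
\end{theorem}

This is the main theorem of~\cite{NZ24}, where it is stated for $M\ge10^5$. As in that paper, we in fact obtain an almost sure bound (Theorem~\ref{thm:strong}).

\subsection{Overview of Techniques}

The algorithm pays roughly the length $\tsp(V)$ of a shortest traveling salesman tour plus the \emph{radial cost} $\rad:=\frac2k\sum_{v\in V}d(O,v)$. It is therefore enough to show that an optimal solution pays a fraction $0.646>1/1.55$ of both quantities at once. We do this with the following notion.

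\begin{definition}[potential]
A \emph{potential} is a $1$-Lipschitz function $h:\mathbb{R}^2\to[0,\infty)$ with $h(O)=0$. Its \emph{radial cost} is $\rad_h:=\frac2k\sum_{v\in V}h(v)$. Its \emph{flat set} is the open set of those points of $(0,1)^2$ near which $h$ is constant.
\end{definition}

Where $h$ varies, the tours pay for $\rad_h$. Where $h$ is constant, they pay for a traveling salesman tour. This gives a lower bound, proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Take any instance and any potential $h$. If $h$ is constant on each of the disjoint closed squares $Q_1,\dots,Q_m$, then
\[\opt\ge\rad_h+\sum_{j=1}^m\bigl(\tsp(V\cap Q_j)-2\,\per(Q_j)\bigr).\]
\end{theorem}

The upper bound is that of~\cite{NZ24} with different constants. We prove it in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
If the terminals have distinct polar angles and lie within distance $D$ of $O$, then
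\[\solM\le\left(1+\frac1M\right)\left(\tsp(V)+\rad+\frac{4Dn}{Mk}+19D\right).\]
\end{theorem}

What remains is to find a potential that is large on average and yet flat on most of the square. Throughout, $x$ denotes a uniform point of $Q$, and
\[\lambda:=0.646,\qquad \mu:=\E\,d(O,x).\]

\begin{theorem}\label{thm:potential}
For every depot $O\in\mathbb{R}^2$, there is a potential $h$ such that $\E\,h(x)\ge\lambda\mu$ and the flat set of $h$ has area at least $\lambda$.
\end{theorem}

We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}, and we prove Theorem~\ref{thm:potential} in Section~\ref{sec:potential}.

\begin{remark}
The plan above is due to Nie and Zhou, whose lower bound corresponds to the potential $\min\{d(O,\cdot),R\}$. They take $R=\frac34\mu$ and establish the two inequalities of Theorem~\ref{thm:potential} with the constant $31/48$. To do so, they derive piecewise closed forms for three integrals, bound their Lipschitz constants in $O$, and run interval arithmetic on a fine grid of depots. The certified margins are below $0.01$.

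Our new ingredient is a potential with non-circular level curves. The area on which a potential of slope $1$ varies is the integral of the lengths of its level curves, so short level curves are preferable. Once a circle around the depot is large, we replace it by a curve that cuts off the nearest corner of the square (Figure~\ref{fig}). This leaves room for rough estimates, and it makes the areas polynomial.
\end{remark}

\subsection{Related Work}

\paragraph{Sweep Heuristic.}
Grouping terminals by polar angle is a classical heuristic, associated with Gillett and Miller~\cite{GM74}. Nie and Zhou conjecture that the ratio of Algorithm~\ref{alg:main} in the random setting tends to $1$ as $M$ grows. We do not address this conjecture.

\paragraph{Euclidean CVRP.}
For worst-case inputs, Das and Mathieu~\cite{DM15} gave a quasi-polynomial time approximation scheme, and Sitters~\cite{Sit25} gave one with running time $n^{O(\log\log n)}$. A recent preprint of Friggstad, Grandoni, Mousavi, Ren, and Salavatipour~\cite{FGMRS26} announces a polynomial-time approximation scheme. Such schemes achieve better ratios, but their existence does not bound the cost of Algorithm~\ref{alg:main}, and we do not use them.

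\paragraph{Lower Bounds.}
The bounds $\opt\ge\rad$ and $\opt\ge\tsp(V)$ appear in~\cite{HR85}. The idea of collecting them from disjoint parts of the plane is from~\cite{NZ24}. Charging tours for the bands that they must cross is also the principle behind the moats of J\"unger and Pulleyblank~\cite{JP93}.

\subsection{Notations and Preliminaries}

We write $d$ for the Euclidean distance, $|S|$ for the area of a region $S$, and $\per(S)$ for its perimeter. For a curve $\Gamma$, we let $\norm{\Gamma\cap S}$ be the length that $\Gamma$ travels inside $S$, counted with multiplicity. For a finite set $P$, we let $\tsp(P)$ be the least length of a closed curve through $P$.

\paragraph{Known Results.}
We quote three results. The first is needed only for the running time, and the third only for depots that are not interior to the square.

\begin{lemma}[Arora~\cite{Aro98}; Asano, Katoh, Tamaki, and Tokuyama~\cite{AKTT97}]\label{lem:arora}
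For each constant $M$, instances with at most $Mk$ terminals can be approximated within a factor $1+1/M$ in polynomial time.
\end{lemma}

\begin{lemma}[Beardwood, Halton, and Hammersley~\cite{BHH59}]\label{lem:bhh}
There is a constant $\beta>0$ such that, for independent uniform points $x_1,x_2,\dots$ in any square $S$, almost surely $\tsp(\{x_1,\dots,x_n\})=(\beta+o(1))\sqrt{|S|\,n}$.
\end{lemma}

\begin{lemma}[isoperimetric inequality in the square; see~\cite{BB21}]\label{lem:iso}
If $S\subseteq Q$ has area $w$ and piecewise smooth boundary, then the part of its boundary inside $(0,1)^2$ has length at least $\min\{1,\sqrt{\pi w},\sqrt{\pi(1-w)}\}$.
\end{lemma}

\paragraph{Patching.}
Both of our bounds use a crude form of an argument of Karp~\cite{Kar77}.

\begin{lemma}\label{lem:patch}
Let $Z$ be an open square, or an open circular sector of angle less than $2\pi$. If a closed polygonal curve $\Gamma$ passes through a finite set $P$ contained in the closure of $Z$, then
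\[\tsp(P)\le\norm{\Gamma\cap Z}+2\,\per(Z).\]
\end{lemma}

\begin{proof}
If $\Gamma$ misses the boundary $\partial Z$, then $\Gamma\subset Z$ or $P=\emptyset$, and the bound is clear. Otherwise, $\partial Z$ and the arcs of $\Gamma$ inside $Z$ form a connected graph that covers $P$. Its vertices of odd degree lie on $\partial Z$. Pair them consecutively along $\partial Z$, and duplicate the piece of boundary between the two vertices of each pair. This adds length at most $\per(Z)$ and makes the graph Eulerian.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $Z_j$ be the interior of $Q_j$, and let $Z=\bigcup_jZ_j$. Consider a tour $s$ of an optimal solution, and the set $V_s$ of at most $k$ terminals that it serves. The function $h$ is $1$-Lipschitz and does not change while $s$ is in $Z$. So its total variation along $s$ is at most $\norm{s\setminus Z}$. For each $v\in V_s$, the value of $h$ along $s$ goes from $0$ to $h(v)$ and back. Hence
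\[\norm{s\setminus Z}\ge2\max_{v\in V_s}h(v)\ge\frac2k\sum_{v\in V_s}h(v).\]
Concatenate all the tours into one closed curve $\Gamma$. Summing over $s$ gives $\norm{\Gamma\setminus Z}\ge\rad_h$. By Lemma~\ref{lem:patch}, $\norm{\Gamma\cap Z_j}\ge\tsp(V\cap Q_j)-2\,\per(Q_j)$ for each $j$. Adding these inequalities proves the theorem.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We first recall the tour partitioning argument of~\cite{HR85,AG90}. Number the terminals of $V_i$ along a shortest tour of $V_i\cup\{O\}$, starting from $O$. Choose $j\in\{1,\dots,k\}$ uniformly, and insert a round trip to $O$ after each terminal whose number is congruent to $j$ modulo $k$. The result is a solution for $V_i$, and each terminal causes a round trip with probability $1/k$. So the optimal cost for $V_i$ is at most $\tsp(V_i\cup\{O\})+\frac2k\sum_{v\in V_i}d(O,v)$, and
\begin{equation}\label{eq:itp}
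\solM\le\left(1+\frac1M\right)\left(\rad+\sum_{i=1}^N\tsp(V_i\cup\{O\})\right).
\end{equation}

Let $\Gamma$ be a shortest tour of $V\cup\{O\}$, so that $\norm\Gamma\le\tsp(V)+2D$. We claim that
\begin{equation}\label{eq:sectors}
\sum_{i=1}^N\tsp(V_i\cup\{O\})\le\norm\Gamma+4DN+4\pi D.
\end{equation}
This is trivial if $N=1$. Otherwise, cut the disk of radius $D$ around $O$ into disjoint open sectors $Z_1,\dots,Z_N$ such that the closure of $Z_i$ contains $V_i\cup\{O\}$. Their perimeters add up to $2DN+2\pi D$, so summing Lemma~\ref{lem:patch} over the sectors gives~\eqref{eq:sectors}. The theorem follows from~\eqref{eq:itp} and~\eqref{eq:sectors}, because $N\le n/(Mk)+1$ and $6+4\pi<19$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The running time is polynomial by Lemma~\ref{lem:arora}. The bound on the ratio is implied by the following strong law.

\begin{theorem}\label{thm:strong}
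Fix $O\in\mathbb{R}^2$ and an integer $M\ge10^4$. Let $v_1,v_2,\dots$ be independent uniform points in $Q$, and let $V=\{v_1,\dots,v_n\}$. Then, almost surely,
\[\limsup_{n\to\infty}\ \max_{k\ge1}\ \frac{\solM}{\opt}<1.55.\]
\end{theorem}

\begin{proof}
Put $L:=\beta\sqrt n+2\mu n/k$. The estimates below hold almost surely, and their $o(1)$ terms do not depend on $k$.

Let $D$ be the largest distance from $O$ to a point of $Q$. Since $\mu>0.38$ (Lemma~\ref{lem:mean} below), we have $D\le\mu+\sqrt2\le5\mu$. Thus $4Dn/(Mk)\le10L/M$. By Lemma~\ref{lem:bhh} and the strong law of large numbers, $\tsp(V)+\rad=(1+o(1))L$. So Theorem~\ref{thm:upper} gives
\[\solM\le\left(1+\frac1M\right)\left(1+\frac{10}M+o(1)\right)L.\]

Now take $h$ from Theorem~\ref{thm:potential}, and fix $\eps>0$. The flat set of $h$ is open, so it contains finitely many disjoint closed squares $Q_j$ of total area at least $\lambda-\eps$. On each of them $h$ is constant. The square $Q_j$ receives $(|Q_j|+o(1))n$ terminals, which are independent and uniform in it. Hence $\tsp(V\cap Q_j)=(\beta|Q_j|+o(1))\sqrt n$ by Lemma~\ref{lem:bhh}. Moreover, $\rad_h\ge(\lambda-o(1))\,2\mu n/k$ by the strong law of large numbers. So Theorem~\ref{thm:lower} gives
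\[\opt\ge(\lambda-\eps-o(1))L.\]
Letting $\eps\to0$ along a sequence, we conclude that the limit superior is at most
\[\frac1\lambda\left(1+\frac1M\right)\left(1+\frac{10}M\right)\le\frac{1.0001\cdot1.001}{0.646}<1.55.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:potential}}\label{sec:potential}

Write $O=(a,b)$, and let $\delta$ be the distance from $O$ to the center of $Q$. By the symmetries of the square, we may assume that $b\le a\le\frac12$. After estimating $\mu$, we treat three cases:
\[\text{(i) } b\le0;\qquad\text{(ii) } b>0\text{ and }a-b\ge\tfrac13;\qquad\text{(iii) } b>0\text{ and }a-b<\tfrac13.\]
We compute expectations through the identity $\E\,h(x)=\int_0^\infty\bigl(1-|Q\cap\{h\le t\}|\bigr)\,dt$.

\subsection{The Mean Distance}

\begin{lemma}\label{lem:mean}
For every $O\in\mathbb{R}^2$, we have $\mu>0.38$ and $\lambda\mu\le0.248+0.57\,\delta^2$.
\end{lemma}

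\begin{proof}
Let $\ell:=\ln(1+\sqrt2)=0.8813\ldots$ When $O$ is the center, polar coordinates give the value $\mu_0=\frac13\int_0^{\pi/4}\sec^3\theta\,d\theta=(\sqrt2+\ell)/6=0.3825\ldots$

In general, let $d_0(y)$ and $d_1(y)$ be the distances from $O$ to $(0,y)$ and $(1,y)$. Then $d_0^2-d_1^2=2a-1$, so
\[\frac{\partial\mu}{\partial a}=\int_0^1(d_0-d_1)\,dy=(2a-1)\int_0^1\frac{dy}{d_0+d_1}.\]
The triangle inequality for the vectors $(a,y-b)$ and $(1-a,y-b)$ gives $d_0+d_1\ge\sqrt{1+4(y-b)^2}$. Hence the last integral lies between $0$ and $\int_{-1/2}^{1/2}(1+4z^2)^{-1/2}\,dz=\ell$. The same holds with $a$ and $b$ exchanged. Integrating from the center, we get $\mu_0\le\mu\le\mu_0+\ell\delta^2$. Finally, $\lambda\mu_0<0.248$ and $\lambda\ell<0.57$.
\end{proof}

\subsection{Cases (i) and (ii): Circles}

In these cases $p:=\max\{b,0\}$ is at most $\frac16$, and the truncated distance of~\cite{NZ24} suffices. Let $F(t)$ be the area of the part of $Q$ within distance $t$ of $O$. Choose $R$ with $F(R)=1-\lambda=0.354$, and set $h:=\min\{d(O,\cdot),R\}$. The flat set of $h$ has area $\lambda$.

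The region measured by $F(t)$ is covered by a half-disk and a $2t\times p$ rectangle, so $F(t)\le\frac\pi2t^2+2pt$. At $t_0:=0.47-0.55p$, this bound equals
\[B:=\tfrac\pi2t_0^2+2pt_0\le0.347+0.128p-0.62p^2\le0.347+\frac{0.128^2}{4\cdot0.62}<0.354.\]
Hence $R>t_0$, and
\begin{equation}\label{eq:head}
\begin{aligned}
\E\,h(x)&\ge\int_0^{t_0}\left(1-\tfrac\pi2t^2-2pt\right)dt=t_0\left(1-\frac B3-\frac{pt_0}3\right)\\
&\ge(0.47-0.55p)(0.882-0.157p)\ge0.414-0.56p.
\end{aligned}
\end{equation}

\paragraph{Case (i).}
The derivative $F'(t)$ is the length inside $Q$ of the circle of radius $t$ around $O$. For $t\ge R$ we have $F(t)>1/\pi$, so Lemma~\ref{lem:iso} gives $F'(t)\ge\min\{1,\sqrt{\pi(1-F(t))}\}$. Substituting $w=1-F(t)$, we obtain
\[\mu-\E\,h(x)=\int_R^\infty(1-F(t))\,dt\le\int_0^\lambda\frac{w\,dw}{\min\{1,\sqrt{\pi w}\}}=\frac{\lambda^2}2+\frac1{6\pi^2}<0.226.\]
Since $p=0$, inequality~\eqref{eq:head} now yields $\E\,h(x)/\mu\ge0.414/(0.414+0.226)>\lambda$.

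\paragraph{Case (ii).}
Here $p=b$ and $0\le\frac12-a\le\frac16-b$. Thus $\delta^2\le(\frac16-b)^2+(\frac12-b)^2\le\frac5{18}-b$. By Lemma~\ref{lem:mean} and~\eqref{eq:head}, we have $\lambda\mu\le0.407-0.57b\le\E\,h(x)$.

\subsection{Case (iii): Cutting Off a Corner}

Let $u:=1-a-b$ and $z:=a-b$. Then $0\le z\le\min\{u,1-u,\frac13\}$, and therefore
\begin{equation}\label{eq:z}
u(1-u)\ge z(1-z)\ge2z^2.
\end{equation}
Note also that $\delta^2=(u^2+z^2)/2$ and $ab=((1-u)^2-z^2)/4$.

Let $H$ be the distance to the quadrant $(-\infty,a]\times(-\infty,b]$, so that $H\le d(O,\cdot)$. With $c:=0.295$, $r:=c(1-u)$, and $R:=c(1+u)$, define the potential
\[h:=\max\bigl\{\min\{d(O,\cdot),r\},\ \min\{H,R\}\bigr\}.\]
For $0\le t<r$, the set $\{h\le t\}$ is the disk of radius $t$ around $O$. For $r\le t<R$, it is $\{H\le t\}$. The part of $\{H\le t\}$ in $[0,\infty)^2$ consists of three rectangles and a quarter-disk, and has area
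\[A(t):=ab+(1-u)t+\tfrac\pi4t^2.\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\fill[gray!30] (0,0.412)--(0.3,0.412) arc (90:0:0.162)--(0.462,0)--(0.728,0)--(0.728,0.25) arc (0:90:0.428)--(0,0.678)--cycle;
\fill[gray!30] (0.3,0.25) circle (0.162);
\draw (0.3,0.25) circle (0.162);
\draw (0,0.412)--(0.3,0.412);
\draw (0.462,0.25)--(0.462,0);
\draw (0,0.678)--(0.3,0.678) arc (90:0:0.428)--(0.728,0);
\draw[dashed] (0,0.25)--(0.3,0.25)--(0.3,0);
\draw[thick] (0,0) rectangle (1,1);
\fill (0.3,0.25) circle (0.009);
\node[above right] at (0.29,0.24) {\small $O$};
\node at (0.12,0.06) {\small $h=r$};
\node at (0.76,0.82) {\small $h=R$};
\node at (0.28,0.54) {\small $h=H$};
\end{tikzpicture}
\caption{The potential in case (iii). It varies only on the shaded disk and the shaded band.}
\label{fig}
\end{figure}

\paragraph{The Flat Set.}
Outside the closed disk of radius $r$ around $O$ and the band $\{r\le H\le R\}$, the function $h$ is locally constant, with value $r$ or $R$. Since $R-r=2cu$ and $R^2-r^2=4c^2u$, the disk and the band cover a part of $Q$ of area at most
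\[\pi r^2+A(R)-A(r)=\pi c^2+(2c-\pi c^2)\,u(1-u)\le\frac{3\pi c^2}4+\frac c2<0.354.\]
So the flat set has area at least $\lambda$.

\paragraph{The Expectation.}
From the description of the sets $\{h\le t\}$, we get
\begin{align*}
\E\,h(x)&\ge R-\int_0^r\pi t^2\,dt-\int_r^RA(t)\,dt\\
&=R-\frac\pi{12}(R^3+3r^3)-\frac{1-u}2(R^2-r^2)-ab\,(R-r)\\
&=c(1+u)-\pi c^3\left(\frac13-\frac u2+u^2-\frac{u^3}6\right)-2c^2u(1-u)-\frac c2\,u\bigl((1-u)^2-z^2\bigr)\\
&\ge0.268+0.013u+0.387u^2-0.135u^3+0.147uz^2.
\end{align*}
In the last line, we used $\pi c^3=0.08065\ldots$ and $2c^2=0.17405$, and rounded each coefficient down. By Lemma~\ref{lem:mean}, $\lambda\mu\le0.248+0.285(u^2+z^2)$. Subtracting and then applying~\eqref{eq:z}, we find
\begin{align*}
\E\,h(x)-\lambda\mu&\ge(1-u)(0.02+0.033u+0.135u^2)-(0.285-0.147u)z^2\\
&\ge(1-u)(0.02-0.1095u+0.2085u^2).
\end{align*}
The last quadratic is positive, because $0.1095^2<4\cdot0.02\cdot0.2085$. Hence $\E\,h(x)\ge\lambda\mu$. This proves Theorem~\ref{thm:potential}, and with it Theorem~\ref{thm:main}.

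\end{document}
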